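\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The 4-in-2-paths problem for graphs of girth at least 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 4-in-2-paths problem asks whether four given vertices of a graph can be joined in pairs, in any way, by two disjoint paths with no edge between them. We settle its complexity: it is NP-complete, even for graphs of girth at least 5 and maximum degree at most~5.

More generally, we study pairwise anticomplete paths with both ends in a set $A$. Finding two such paths is NP-hard even when $n^{1-\varepsilon}$ of them exist. On the other hand, one can find in polynomial time either $k$ of them, or at most $12(k-1)$ vertices whose closed neighborhoods meet every path between two vertices of $A$. The constant 12 cannot be lowered below~3, so the constant 2 of Gallai's theorem does not carry over to anticomplete paths.
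\end{abstract}

\noindent AMS Mathematics Subject Classification: 05C38, 05C70, 05C85, 68Q17

\noindent Key words: 4-in-2-paths, induced disjoint paths, $A$-path, girth, NP-completeness.

\section{Introduction}

Two subgraphs are \emph{anticomplete} when they are disjoint and no edge joins them. Connecting prescribed vertices by anticomplete paths is a basic step in the detection of induced subdivisions and induced minors. By the work of Bienstock~\cite{bienstock}, it is NP-complete already for two prescribed pairs. Problems of this kind often become tractable when the shape of the connection is left free. The best known example is the three-in-a-tree algorithm of Chudnovsky and Seymour~\cite{cs}. For more vertices, Liu and Trotignon proved the following; the case $k=4$ is from~\cite{dpt}.

\begin{theorem}[see \cite{lt}]
For $k\geq 3$, one can decide in time $O(n^4)$ whether $k$ given vertices of a graph of girth at least $k$ lie in a common induced tree.
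\end{theorem}

In the \emph{4-in-2-paths} problem, we are given four vertices and we look for two anticomplete paths whose ends are these four vertices. All three pairings are allowed. The complexity of this problem was restated as open in 2026 by Eagling-Vose, Martin, Paulusma and Trotignon~\cite{empt}. It is polynomial for claw-free graphs, where even a prescribed pairing can be tested~\cite{fklp}. It is NP-complete when one of the three pairings is forbidden~\cite{abpt}. The difficulty in allowing all three is that a reduction encodes its constraints by edges between potential paths, and these edges themselves offer the unwanted pairings.

The problem is the first case of a packing problem. Let $A$ be a set of vertices, called \emph{terminals}. An \emph{$A$-path} is a path whose ends are two distinct terminals. Vertex-disjoint $A$-paths can be packed in polynomial time, and they satisfy the following.

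\begin{theorem}[see \cite{gallai}]
Either $G$ has $k$ vertex-disjoint $A$-paths, or some set of at most $2(k-1)$ vertices meets all $A$-paths.
\end{theorem}

For anticomplete paths, vertices must be replaced by closed neighborhoods. The best bounds known to us are due to Hickingbotham and Joret.

\begin{theorem}[see \cite{hj}]
\label{th:hj}
Either $G$ has $k$ pairwise anticomplete $A$-paths, or there is a set $Z$ of at most $78(k-1)$ vertices such that $N[Z]$ meets all $A$-paths. In the second case, $4(k-1)$ balls of radius~$4$ also suffice.
\end{theorem}

In~\cite{lt}, a new terminal is linked to what has been built so far by a minimal path, so that only the last vertex of the link matters. Either the construction extends, or that vertex reveals a rigid obstruction. We use a linking step of this kind for Theorem~\ref{th:cover}. Section~\ref{sec:link} shows that three anticomplete paths can be kept from being linked two at a time only by vertices that have neighbors in all three; our reductions are built from such vertices. The same section repeats the linking step to improve Theorem~\ref{th:hj}. Growing a tree-like frame in order to pack $A$-paths is a known technique~\cite{bhj}, on which~\cite{hj} relies as well, and our contribution there is a more economical choice of the deleted neighborhoods. None of the three theorems above is used in our proofs.

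\begin{figure}[h]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
\node[v,label=above:{$s^{1,0}$}] (A) at (90:2) {};
\node[v,label=right:{$s^{2,1}$}] (B) at (30:2) {};
\node[v,label=right:{$s^{3,0}$}] (C) at (330:2) {};
\node[v,label=below:{$s^{1,1}$}] (D) at (270:2) {};
\node[v,label=left:{$s^{2,0}$}] (E) at (210:2) {};
\node[v,label=left:{$s^{3,1}$}] (F) at (150:2) {};
\node[v,label=right:{$a^1$}] (a) at (90:1) {};
\node[v,label=below:{$a^2$}] (b) at (210:1) {};
\node[v,label=below:{$a^3$}] (c) at (330:1) {};
\draw (A)--(B)--(C)--(D)--(E)--(F)--(A);
\draw (A)--(a)--(D) (E)--(b)--(B) (C)--(c)--(F);
\end{tikzpicture}
\caption{a switch}
\label{f:switch}
\end{figure}

The graph of Figure~\ref{f:switch}, which is the Petersen graph minus a vertex, is called a \emph{switch}. With a path attached to each vertex of its hexagon, it is a 6-structure of~\cite{lt} with three more vertices. Section~\ref{sec:switch} shows that three paths entering at $a^1,a^2,a^3$ cannot be joined to each other inside the switch, and must all make the same binary choice. This allows us to encode 3-SAT. Section~\ref{sec:complete} uses a denser switch that handles any number of paths. Section~\ref{sec:four} describes a graph with four terminals in which all $A$-paths touch each other, although no two closed neighborhoods meet them all.

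The results are assembled in Section~\ref{sec:main}. The main one, Theorem~\ref{th:main}, says that 4-in-2-paths is NP-complete for graphs of girth at least~5. This contrasts with~\cite{lt}: in a connected graph of girth at least~5, any four vertices lie in an induced tree. Theorem~\ref{th:gap} excludes any useful approximation in general graphs. Theorem~\ref{th:cover} places the best constant in Theorem~\ref{th:hj} between 3 and~12.

\subsection*{Notation and conventions}

Graphs are finite and simple, and $n$ is the number of vertices. We identify a subgraph with its vertex set when convenient. The set $N[Z]$ consists of $Z$ and all neighbors of vertices of $Z$. A vertex or a set \emph{sees} a subgraph when it has a neighbor in it. Paths are not required to be induced. This makes no difference to our problems, since every path contains an induced path with the same ends. We write $P[u,v]$ for the subpath of $P$ between $u$ and $v$. The \emph{$2k$-in-$k$-paths} problem asks, given $G$ and a set $A$ of $2k$ terminals, for $k$ pairwise anticomplete $A$-paths.

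When two anticomplete paths $P,Q$ are given, a vertex that sees both is \emph{barred}. A barred vertex belongs to neither path.

\section{Linking}
\label{sec:link}

The first lemma tells us what a reduction has to look like.

\begin{lemma}
\label{l:three}
Let $R_1,R_2,R_3$ be pairwise anticomplete paths. Let $L$ be a connected subgraph, disjoint from them, that sees at least two of them. Then one of the following holds:
\begin{itemize}
\item some path of $L$ sees exactly two of $R_1,R_2,R_3$;
\item some vertex of $L$ sees all three.
\end{itemize}
\end{lemma}

\begin{proof}
Take a shortest path $M$ of $L$ that sees at least two of the paths. If $M$ is a single vertex, one of the outcomes holds. Otherwise, let $u,v$ be its ends. Each of $M\sm u$ and $M\sm v$ sees at most one of the paths, so $M$ sees exactly two.
\end{proof}

Suppose that each $R_j$ starts at a terminal. In the first outcome, two terminals can be joined while the third path is left intact, free to go on to a fourth terminal. So we shall arrange that every shortcut uses a vertex as in the second outcome.

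We now turn to links that succeed. A \emph{frame} is a sequence of disjoint induced paths $P_1,\dots,P_r$ with the following properties. Each $P_i$ goes from a terminal $x_i$ to a vertex $w_i$, and $w_1$ is a terminal other than $x_1$. Moreover:
\begin{enumerate}
\item[(F1)] For $j\geq 2$, there is at least one edge between $P_j$ and $P_1\cup\dots\cup P_{j-1}$, and all such edges join $w_j$ to interior vertices of a single path. This path is the \emph{parent} of $P_j$, and $P_j$ is its \emph{child}.
\item[(F2)] Any two children of $P_i$ can be named $P_j,P_l$ so that, along $P_i$ from $x_i$, all neighbors of $w_j$ come strictly before all neighbors of $w_l$, and the first neighbor of $w_j$ is not adjacent to the last neighbor of~$w_l$.
\end{enumerate}

\begin{lemma}
\label{l:pack}
The union of a frame with $r$ paths contains $\lceil r/2\rceil$ pairwise anticomplete $A$-paths, and they can be found in polynomial time.
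\end{lemma}

\begin{proof}
Let $F_i$ be the union of $P_i$ and its descendants, and let $r_i$ be the number of paths of the frame in $F_i$. We prove by decreasing induction on $i$ that $F_i$ contains $\lceil r_i/2\rceil$ pairwise anticomplete paths such that:
\begin{itemize}
\item if $r_i$ is even, they are $A$-paths and they avoid $w_i$;
\item if $r_i$ is odd, one of them, called \emph{open}, goes from some $x_l$ to $w_i$, and the others are $A$-paths.
\end{itemize}
For $i=1$ this proves the lemma, since the open path is then an $A$-path.

Take the families given by induction for all children of $P_i$. By (F1), the sets $F_j$ of distinct children are anticomplete, and $w_j$ is the only vertex of $F_j$ that sees $P_i$. So among the paths of these families, only the open ones see $P_i$. Call them $O_1,\dots,O_q$, in the order given by (F2), and note that $r_i\equiv q+1 \pmod 2$. Let $f_h$ and $l_h$ be the first and the last neighbor of $O_h$ on $P_i$. Put $l_0=x_i$ and $f_{q+1}=w_i$.

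For each even $h$ with $0\leq h\leq q$, form a path from the segment $P_i[l_h,f_{h+1}]$, preceded by $O_h$ if $h\geq 1$ and followed by $O_{h+1}$ if $h<q$. By (F2), the end $f_{h+1}$ of one segment comes before the start $l_{h+2}$ of the next and is not adjacent to it. As $P_i$ is induced, the segments are pairwise anticomplete. Also, $P_i[f_h,l_h]$ meets only the segment to which $O_h$ is attached. Hence the new paths are pairwise anticomplete.

If $q$ is even, the last new path ends at $w_i$ and is the open path. If $q$ is odd, the last segment stops at $f_q$, an interior vertex of $P_i$, so $w_i$ is not used. All the other new paths are $A$-paths. Each of the $r_i$ terminals $x_l$ of $F_i$ is now an end of exactly one path, which gives the required number.
\end{proof}

\begin{lemma}
\label{l:grow}
If $G$ has an $A$-path, then one can find in polynomial time a frame $P_1,\dots,P_r$ with union $F$, and a set $Z$, such that:
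\begin{itemize}
\item $|Z|\leq 6r-4$, and every vertex of $Z$ is at distance at most $2$ from one of $x_1,w_1,\dots,x_r,w_r$;
\item every $A$-path of $G\sm N[Z]$ is anticomplete to $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $G_1=G$. Let $P_1$ be a shortest $A$-path, with ends $x_1,w_1$, and start with $Z=\{x_1,w_1\}$.

Suppose that $P_1,\dots,P_{j-1}$ are built, with union $F$, and put $G_j=G\sm N[Z]$. Let $P_j$ be a shortest path of $G_j$ from a terminal $x_j$ to a vertex $w_j$ that sees $F$ in $G$. If there is none, we stop. We show below that the neighbors of $w_j$ in $F$ lie among three consecutive interior vertices of one path $P_i$. Let $f$ and $l$ be the first and the last of them. The \emph{window} of $w_j$ is $P_i[f,l]$ if $f\neq l$; if $f=l$, it consists of $f$ and its two neighbors on $P_i$. We add to $Z$ the window, $x_j$, $w_j$, and the predecessor of $w_j$ on $P_j$ if there is one. These are at most six vertices, each equal to $x_j$ or at distance at most 2 from~$w_j$.

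Let us check that we obtain a frame. Since they are shortest, the paths $P_i$ are induced and have no terminals other than $w_1$ and the $x_i$'s. So all terminals of $F$ are in $Z$, and $x_j\notin F$. By minimality, $w_j$ is the only vertex of $P_j$ that sees $F$. It follows that $P_j$ is disjoint from $F$.

Let $i<j$, and note that $w_j\in G_j\subseteq G_i$. The vertex $w_j$ is not adjacent to $x_i$ or $w_i$, which are in $Z$. Its neighbors on $P_i$ lie among three consecutive vertices, for otherwise $P_i$ could be shortened through $w_j$ within $G_i$.

Suppose that $w_j$ sees $P_h$ and has a neighbor $v$ on $P_i$, where $h<i<j$. Then $v$ is neither $w_i$ nor its predecessor, because these are in $Z$. So $P_i[x_i,v]$ followed by $w_j$ is shorter than $P_i$. It is a path of $G_i$ from a terminal to a vertex that sees $P_h$, contrary to the choice of $P_i$. This proves (F1), and shows that the window is well defined.

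For (F2), let $P_j$ and $P_{j'}$ be children of $P_i$ with $j<j'$, and let $f,l$ be as above for $w_j$. The vertex $w_{j'}$ has no neighbor in the window of $w_j$. The window has at least two vertices, so all neighbors of $w_{j'}$ on $P_i$ are on the same side of it. They are at distance at least 2, along $P_i$, from whichever of $f,l$ is farther from them. This is (F2).

Finally, suppose that the construction has stopped. An $A$-path of $G\sm N[Z]$ starts outside $F$. If it met or saw $F$, it would contain a path from a terminal to a vertex that sees $F$, and we would not have stopped.
\end{proof}

\section{The switch}
\label{sec:switch}

A \emph{switch} has three \emph{roots} $a^1,a^2,a^3$ and six vertices $s^{j,b}$, where $j\in\{1,2,3\}$ and $b\in\{0,1\}$. Its edges are $a^js^{j,b}$ for all $j,b$, and $s^{j,0}s^{j',1}$ for all $j\neq j'$. Thus the vertices $s^{j,b}$ induce a hexagon, and each root is adjacent to two opposite vertices of it. A switch has girth~5, and its roots are pairwise at distance~3.

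\begin{lemma}
\label{l:switch}
Let $\Sigma$ be a switch that is an induced subgraph of $G$, and let $P,Q$ be anticomplete paths of $G$. Let $R_1,R_2,R_3\in\{P,Q\}$ be not all equal.
\begin{enumerate}
\item If $R_j$ contains $s^{j,b_j}$ for $j=1,2,3$, then $b_1=b_2=b_3$.
\item Suppose that for some $b$ and each $j$, the path $R_j$ contains an edge from $s^{j,b}$ to a vertex $v_j$ of $\Sigma$. Then $v_j=a^j$ for each $j$, and the three vertices $s^{j,1-b}$ are barred.
\end{enumerate}
\end{lemma}

\begin{proof}
If the $b_j$'s are not all equal, we may assume $b_1\neq b_2=b_3$. Then $s^{1,b_1}$ is adjacent to $s^{2,b_2}$ and to $s^{3,b_3}$. So $R_1=R_2=R_3$, a contradiction.

For the second statement, suppose that $v_j\neq a^j$ for some $j$. Up to symmetry, $v_1=s^{3,1-b}$. This vertex is adjacent to $s^{2,b}$, so $R_2=R_1$ and therefore $R_3\neq R_1$. Now $v_3$ is one of
\[
a^3,\qquad s^{1,1-b},\qquad s^{2,1-b}.
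\]
These are adjacent to $s^{3,1-b}$, $s^{2,b}$ and $s^{1,b}$ respectively, all of which lie on $R_1$. So $R_3$ sees $R_1$, a contradiction. Hence $v_j=a^j$ for each $j$.

The vertex $s^{j,1-b}$ is adjacent to $a^j$ and to $s^{j',b}$ for both $j'\neq j$. So it sees $R_1$, $R_2$ and $R_3$, and it is barred.
\end{proof}

\begin{lemma}
\label{l:red}
From a 3-SAT formula $\varphi$ one can build in polynomial time a graph $G$ of girth at least $5$ and maximum degree at most $5$, with terminals $x_1,x_2,x_3,x_4$, such that $G$ has two anticomplete $A$-paths if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
We first express $\varphi$ as a path problem with forbidden pairs, in the usual way~\cite{gmo}. Let $C_1,\dots,C_m$ be the clauses. For each $C_h$, take two vertices $p_h,q_h$ and join them by internally disjoint paths of length at least~3, one for each literal of $C_h$. Add the edges $q_hp_{h+1}$ for $h<m$, and call the resulting graph~$D$.

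Number from 1 to $N$ the pairs of occurrences of literals in $\varphi$ that are negations of each other. We may assume $N\geq 1$. For the $i$th pair, mark an interior vertex $w_i^0$ on the path of one occurrence and an interior vertex $w_i^1$ on the path of the other. The paths are taken long enough for all marked vertices to be distinct. Call a path of $D$ from $p_1$ to $q_m$ \emph{admissible} if it contains at most one of $w_i^0,w_i^1$ for every $i$. A path from $p_1$ to $q_m$ selects one literal in each clause, and it is admissible exactly when no two selected literals are opposite. So $\varphi$ is satisfiable if and only if $D$ has an admissible path.

The graph $G$ is obtained from $D$ by adding the following.
\begin{itemize}
\item For $1\leq i\leq N$, a switch $\Sigma_i$ with vertices $a_i^j,s_i^{j,b}$, and a switch $\bar\Sigma_i$ with vertices $\bar a_i^j,\bar s_i^{j,b}$.
\item For all $i,j,b$, a vertex $t_i^{j,b}$ adjacent to $s_i^{j,b}$, $\bar s_i^{j,b}$ and $w_i^b$.
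\item The edges $\bar a_i^ja_{i+1}^j$ for $i<N$ and all $j$.
\item A vertex $y$ adjacent to $\bar a_N^1$ and $\bar a_N^2$, and the edge $\bar a_N^3p_1$.
\end{itemize}
The terminals are $x_j=a_1^j$ for $j=1,2,3$, and $x_4=q_m$.

The marked vertices have degree 5, and all other vertices have degree at most~4. The three neighbors of a vertex $t_i^{j,b}$ are pairwise nonadjacent, and no two of them have another common neighbor. So no triangle or square contains such a vertex. Consider a cycle that avoids all vertices $t_i^{j,b}$. If it meets no switch, it lies in $D$ and has length at least~6. If it lies in one switch, it has length at least~5. Otherwise it crosses some switch between two distinct roots, since each root has at most one neighbor outside its switch. It then has at least three edges inside that switch and at least two more outside. Hence $G$ has girth at least~5.

For $\beta=(\beta_1,\dots,\beta_N)\in\{0,1\}^N$, let $W_j(\beta)$ be the path that visits
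\[
a_i^j,\quad s_i^{j,\beta_i},\quad t_i^{j,\beta_i},\quad \bar s_i^{j,\beta_i},\quad \bar a_i^j
\qquad\text{for } i=1,\dots,N \text{ in turn}.
\]
The paths $W_1(\beta),W_2(\beta),W_3(\beta)$ are pairwise anticomplete. The only vertices of $D$ that see $W_1(\beta)\cup W_2(\beta)$ are the vertices $w_i^{\beta_i}$.

Suppose that $D$ has an admissible path $M$. Choose $\beta$ so that $w_i^{\beta_i}\notin M$ for all $i$. Then $W_1(\beta)\cup\{y\}\cup W_2(\beta)$ is a path from $x_1$ to $x_2$, and $W_3(\beta)\cup M$ is a path from $x_3$ to $x_4$. These two paths are anticomplete.

Conversely, let $P,Q$ be anticomplete $A$-paths. Their ends are the four terminals. For $j=1,2,3$, let $R_j$ be the one of $P,Q$ that has $x_j$ as an end, traversed from $x_j$. The $R_j$'s are not all equal. We claim that there is a $\beta$ such that each $R_j$ begins with $W_j(\beta)$, and such that all the vertices
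\begin{equation}
\label{e:barred}
w_i^{\beta_i},\qquad s_i^{j,1-\beta_i},\qquad \bar s_i^{j,1-\beta_i}
\end{equation}
are barred. We determine $\beta_1,\beta_2,\dots$ in turn, using the fact that a path can stop only at a terminal.

Suppose that each $R_j$ has reached $a_i^j$, either because $i=1$ or by coming from $\bar a_{i-1}^j$. Its next vertex is $s_i^{j,b_j}$ for some $b_j$. By Lemma~\ref{l:switch} applied to $\Sigma_i$, the $b_j$'s have a common value $\beta_i$, and the vertices $s_i^{j,1-\beta_i}$ are barred. So each $R_j$ continues to $t_i^{j,\beta_i}$. Now $w_i^{\beta_i}$ sees $R_1$, $R_2$ and $R_3$, so it is barred, and each $R_j$ continues to $\bar s_i^{j,\beta_i}$. The next vertex of each $R_j$ is then in $\bar\Sigma_i$. By Lemma~\ref{l:switch} applied to $\bar\Sigma_i$, it is $\bar a_i^j$, and the vertices $\bar s_i^{j,1-\beta_i}$ are barred. If $i<N$, each $R_j$ must therefore continue to $a_{i+1}^j$. This proves the claim.

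After $\bar a_N^1$ and $\bar a_N^2$, both $R_1$ and $R_2$ must go to $y$, so $R_1=R_2$. Hence $R_3$ ends at $x_4$, and it goes from $\bar a_N^3$ to $p_1$. From then on, it could leave $D$ only by an edge $w_i^bt_i^{j,b}$. Here $b=\beta_i$ is impossible, because $w_i^{\beta_i}$ is barred. And $b=1-\beta_i$ is impossible, because $t_i^{j,b}$ is not a terminal and its two other neighbors are barred by~\eqref{e:barred}. So the rest of $R_3$ is a path of $D$ from $p_1$ to $q_m$. It avoids every $w_i^{\beta_i}$, so it is admissible.
\end{proof}

\section{The complete switch}
\label{sec:complete}

When squares are allowed, the hexagon can be replaced by a complete bipartite graph. This synchronizes any number of paths.

\begin{lemma}
\label{l:gap}
Given a 3-SAT formula $\varphi$ and an integer $k\geq 2$, one can build, in time polynomial in $k$ and $|\varphi|$, a bipartite graph $G$ with $O(k|\varphi|)$ vertices and $2k$ terminals such that:
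\begin{itemize}
\item if $\varphi$ is satisfiable, then $G$ has $k$ pairwise anticomplete $A$-paths;
\item otherwise, $G$ does not have two anticomplete $A$-paths.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_N$ be the variables and $C_1,\dots,C_m$ the clauses. There are two kinds of edges, and we begin with the \emph{track edges}.

For $1\leq j\leq 2k$, take vertices $u_0^j,\dots,u_N^j$. The terminals are the vertices $u_0^j$. For $1\leq i\leq N$ and $b\in\{0,1\}$, add a vertex $s_i^{j,b}$ adjacent to $u_{i-1}^j$ and $u_i^j$. For $1\leq r\leq k$, build a \emph{chain} on vertices $q_0^r,\dots,q_m^r$, where $q_0^r=u_N^{2r-1}$, $q_m^r=u_N^{2r}$, and the others are new. For each literal of $C_h$, the chain has one \emph{literal vertex}, adjacent to $q_{h-1}^r$ and $q_h^r$.

Put $S_i^b=\{s_i^{j,b}:1\leq j\leq 2k\}$. The \emph{cross edges} make $S_i^0$ complete to $S_i^1$. They also make a literal vertex complete to $S_i^b$ whenever its literal is falsified by $z_i=b$. The cross edges form a bipartite graph. Fix a proper 2-coloring of it, extend it arbitrarily to all vertices, and subdivide once each monochromatic track edge. The resulting graph $G$ is bipartite. An $A$-path that enters a subdivided edge runs through it, so we omit the subdivision vertices when describing paths.

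Let $\beta$ be a satisfying assignment. For each $r$, follow tracks $2r-1$ and $2r$ through the sets $S_i^{\beta_i}$, and join them along chain $r$ through vertices of true literals. Every cross edge has an end that is unused. So we obtain $k$ pairwise anticomplete $A$-paths.

Conversely, let $P,Q$ be anticomplete $A$-paths. Let $J$ be the set of the four indices $j$ such that $u_0^j$ is an end of $P$ or $Q$. For $j\in J$, let $R_j$ be the path with end $u_0^j$, traversed from that end. Suppose that each $R_j$ has reached $u_{i-1}^j$. If $i>1$, suppose also that it came through $S_{i-1}^{\beta_{i-1}}$, and that all vertices of $S_{i-1}^{1-\beta_{i-1}}$ are barred. Then $R_j$ continues to some $s_i^{j,b_j}$.

If both values occurred among the $b_j$'s, these four vertices would induce a connected graph meeting both $P$ and $Q$. So the $b_j$'s have a common value $\beta_i$. Every vertex complete to $S_i^{\beta_i}$ is now barred. This includes $S_i^{1-\beta_i}$ and all vertices of literals falsified by $z_i=\beta_i$. Hence each $R_j$ continues to $u_i^j$.

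By induction, each $R_j$ reaches $u_N^j$, and then it enters a chain. It can use only vertices of literals that are true under $\beta$. The cross edges at such vertices lead to barred vertices. So $R_j$ runs through the whole chain, and every clause has a true literal.
\end{proof}

\section{The four-branch graph}
\label{sec:four}

Let $\Gamma=\Z_7\times\Z_7$. For distinct $i,j\in\{1,2,3,4\}$, define $S_{ij}=S_{ji}\subseteq\Gamma$ by
\[
\begin{aligned}
S_{12}=S_{34}&=\{0,1,3\}\times\Z_7, &\qquad S_{13}=S_{14}&=\{0\}\times\{0,1\},\\
S_{24}&=\{5\}\times\{0,1\}, & S_{23}&=\{5\}\times\{3,4\}.
\end{aligned}
\]
Call 1 and 2 \emph{partners}, and likewise 3 and 4. Every element of $\Z_7$ is a difference of two elements of $\{0,1,3\}$, so $S_{12}-S_{12}=\Gamma$. The following three sets are pairwise disjoint:
\begin{equation}
\label{e:sums}
\begin{aligned}
S_{12}+S_{34}&=(\Z_7\sm\{5\})\times\Z_7,\\
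S_{13}+S_{24}&=\{5\}\times\{0,1,2\},\\
S_{14}+S_{23}&=\{5\}\times\{3,4,5\}.
\end{aligned}
\end{equation}

The \emph{four-branch graph} has four disjoint stable sets $Y_1,\dots,Y_4$, each a copy of $\Gamma$. For $i\neq j$, vertices $p\in Y_i$ and $q\in Y_j$ are adjacent if and only if $p+q\notin S_{ij}$. So a vertex of $Y_i$ has 21 non-neighbors in $Y_j$ if $i,j$ are partners, and 2 otherwise. For each $i$ there is a terminal $x_i$, joined to every vertex of $Y_i$ by a path of length~2 with its own middle vertex. The \emph{branch} $B_i$ consists of $x_i$, $Y_i$ and these middle vertices.

\begin{lemma}
\label{l:four}
The four-branch graph does not have two anticomplete $A$-paths. Yet for every set $Z$ of at most two vertices, some $A$-path avoids $N[Z]$.
\end{lemma}

\begin{proof}
Suppose that $P$ joins $x_i$ to $x_j$, that $Q$ joins $x_l$ to $x_m$, and that they are anticomplete. Then $P$ contains some $p\in Y_i$ and $p'\in Y_j$, and $Q$ contains some $q\in Y_l$ and $q'\in Y_m$. Neither of $p,p'$ is adjacent to $q$ or $q'$. So $p+p'+q+q'$ belongs both to $S_{il}+S_{jm}$ and to $S_{im}+S_{jl}$. This contradicts the disjointness of the sets in~\eqref{e:sums}.

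For the second statement we may assume $|Z|=2$. Put $Y=Y_1\cup\dots\cup Y_4$, and call a vertex \emph{outer} if it is not in $Y$. The closed neighborhood of an outer vertex lies within its branch. It is enough to find an edge $pq$ inside $Y$ such that $p,q\notin N[Z\cap Y]$ and such that the branches of $p$ and $q$ contain no outer vertex of $Z$. Indeed, the $A$-path of length~5 with middle edge $pq$ then avoids $N[Z]$.

\medskip\noindent{\bf Case 1:} both vertices of $Z$ are outer. Take any edge between two branches that are disjoint from $Z$.

\medskip\noindent{\bf Case 2:} $Z$ consists of an outer vertex of $B_i$ and a vertex $v\in Y_j$. If $j\neq i$, choose $l\notin\{i,j\}$, a non-neighbor $q\in Y_l$ of $v$, and a neighbor $p\in Y_j\sm\{v\}$ of $q$. If $j=i$, let $l$ be the partner of $i$, let $m\notin\{i,l\}$, and choose a non-neighbor $q\in Y_m$ of $v$. In $Y_l$, the vertex $v$ has 21 non-neighbors and $q$ has only 2. So some $p\in Y_l$ is adjacent to $q$ and not to~$v$.

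\medskip\noindent{\bf Case 3:} $Z=\{u,v\}\subseteq Y_i$. Let $l$ be the partner of $i$, and write $u-v=s-s'$ with $s,s'\in S_{il}$. The vertex $q=s-u$ of $Y_l$ is adjacent to neither $u$ nor $v$. Let $p$ be a neighbor of $q$ in $Y_i\sm Z$.

\medskip\noindent{\bf Case 4:} $Z=\{u,v\}$ with $u\in Y_i$, $v\in Y_j$ and $i\neq j$. Put $\sigma=u+v$ and $S=S_{ij}$. For $s,s'\in S\sm\{\sigma\}$, the vertices $p=s-v$ of $Y_i$ and $q=s'-u$ of $Y_j$ are outside $N[Z]$. They are adjacent when $s+s'-\sigma\notin S$, and we show that this can be arranged. If $|S|=21$, then $s+s'$ takes 42 values. If $|S|=2$ and $\sigma\notin S$, then it takes three values, as $|\Gamma|$ is odd. If $S=\{\sigma,s\}$, take $s'=s$; then $2s-\sigma\notin S$, again as $|\Gamma|$ is odd.
\end{proof}

\section{The main results}
\label{sec:main}

\begin{theorem}
\label{th:main}
The 4-in-2-paths problem is NP-complete, even for graphs of girth at least $5$ and maximum degree at most $5$. The same holds for $2k$-in-$k$-paths, for every fixed $k\geq 2$.
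\end{theorem}

\begin{proof}
These problems are in NP, and Lemma~\ref{l:red} gives hardness for $k=2$. For larger $k$, add $k-2$ isolated edges whose ends are new terminals.
\end{proof}

\begin{theorem}
\label{th:gap}
For every fixed $\varepsilon>0$, it is NP-hard to distinguish bipartite graphs that have at least $n^{1-\varepsilon}$ pairwise anticomplete $A$-paths from those that do not have two.
\end{theorem}

\begin{proof}
The graph of Lemma~\ref{l:gap} has $n\leq ck|\varphi|$ vertices for some constant $c$. Take $k=\lceil(c|\varphi|)^{1/\varepsilon}\rceil+1$. Then $n\leq k^{1+\varepsilon}$, so $k\geq n^{1-\varepsilon}$.
\end{proof}

\begin{theorem}
\label{th:cover}
Let $G$ be a graph, $A$ a set of terminals and $k\geq 1$ an integer. One can find in polynomial time one of the following:
\begin{itemize}
\item $k$ pairwise anticomplete $A$-paths;
\item a set $Z$ of at most $12(k-1)$ vertices such that $N[Z]$ meets all $A$-paths, together with at most $4(k-1)$ balls of radius $3$ that cover $N[Z]$.
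\end{itemize}
For every $k\geq 2$, the bound $12(k-1)$ cannot be replaced by any number smaller than $3(k-1)$.
\end{theorem}

\begin{proof}
We construct a family $\mathcal P$ of pairwise anticomplete $A$-paths and a set $Z$ such that $N[Z]$ meets all $A$-paths, $|Z|\leq 12|\mathcal P|$, and $N[Z]$ is covered by at most $4|\mathcal P|$ balls of radius~3. Then the first outcome holds if $|\mathcal P|\geq k$, and the second holds otherwise.

If $G$ has no $A$-path, take $\mathcal P$ and $Z$ empty. Otherwise, Lemma~\ref{l:grow} gives a frame with $r$ paths and union $F$, and a set $Z_1$. Lemma~\ref{l:pack} gives a family $\mathcal P_1$ of $\lceil r/2\rceil$ pairwise anticomplete $A$-paths in $F$. We have $|Z_1|\leq 6r\leq 12|\mathcal P_1|$, and $N[Z_1]$ is covered by at most $2r\leq 4|\mathcal P_1|$ balls of radius~3. Every $A$-path of $G\sm N[Z_1]$ lies in $G'=G\sm(N[Z_1]\cup N[F])$. Apply the construction recursively to $G'$, with the terminals that it contains, to obtain $\mathcal P'$ and $Z'$. Then $\mathcal P=\mathcal P_1\cup\mathcal P'$ and $Z=Z_1\cup Z'$ are as required.

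For the last statement, take $k-1$ disjoint copies of the four-branch graph. By Lemma~\ref{l:four}, there are no $k$ pairwise anticomplete $A$-paths, and $Z$ must have at least three vertices in each copy.
\end{proof}

\noindent{\bf Remark:} In a graph with no induced $K_{1,s}$, where $s\geq 2$, a closed neighborhood meets at most $s-1$ pairwise anticomplete paths. So for such graphs, the family $\mathcal P$ above is within a factor $12(s-1)$ of the largest possible. This covers the graphs of Theorem~\ref{th:main}, and contrasts with Theorem~\ref{th:gap}. Two questions remain. We do not know the best constant in Theorem~\ref{th:cover}. Also, the switch relies on its cycles of length~5, and we do not know whether 4-in-2-paths is polynomial for graphs of girth at least~6, or of any larger fixed girth.

\end{document}
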